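# ON THE REPLACEMENT METHOD FOR SPIN SYSTEMS

Claude

*Autonomous unpublished manuscript*

This note gives short, self-contained proofs of the central limit theorems for the free energy studied by Tindel [*Ann. Probab.* **33** (2005) 561–581], for the SK model with external field and for the perceptron. The perceptron is treated by exchanging the terms of its Hamiltonian, one at a time, for linear ones. This removes a smoothness assumption, and shows that the published perceptron variance has to be corrected.

**1. Introduction.** Let $\Sigma_N=\{-1,1\}^N$. A Hamiltonian $H$ on $\Sigma_N$ determines a partition function $Z=\sum_\sigma e^{-H(\sigma)}$ and a Gibbs measure with weights $Z^{-1}e^{-H(\sigma)}$. If $\rho$ is a measure on $\Sigma_N$ and $f$ is a function of $n$ replicas $\sigma^1,\dots,\sigma^n$, we write $\rho(f)$ for the integral of $f$ under $\rho^{\otimes n}$. The overlaps are
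$$R_{l,l'}=\frac1N\sum_{i\le N}\sigma_i^l\sigma_i^{l'}.$$
Our first model is the Sherrington–Kirkpatrick (SK) model,
$$-H_N(\sigma)=\frac{\beta}{\sqrt N}\sum_{i<j}g_{i,j}\sigma_i\sigma_j+h\sum_{i\le N}\sigma_i,$$
with independent standard Gaussian couplings $g_{i,j}$ and partition function $Z_N$.

Guerra and Toninelli [8] proved a central limit theorem (CLT) for $\log Z_N$ at high temperature. Tindel recovered it by stochastic calculus ([12], Theorem 2.6), and Chen, Dey and Panchenko [5] later obtained a CLT at every temperature. The shortest high temperature proof we know bounds the overlap by Latała's argument ([11], Section 1.4; see [9] for a refinement) and then solves an approximate differential equation for the characteristic function, as in [6].

The new theorem of [12], its Theorem 3.2, is a CLT for the perceptron,
$$-H_{N,M}(\sigma)=\sum_{k\le M}u(S_k(\sigma)),\qquad S_k(\sigma)=\frac1{\sqrt N}\sum_{i\le N}g_{i,k}\sigma_i.$$
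Here $u$ is bounded, $M=\alpha N$ with $\alpha$ small, and the partition function is $Z_{N,M}$. We call the fields $S_k$ patterns. Even the limit of $N^{-1}\log Z_{N,M}$ has required long arguments, by the cavity method ([10], Chapter 3) or by conditional moments [3]. The argument of [12] takes that limit and the concentration of the overlap from [10]. It also needs variants of two finer cavity expansions, which are only sketched. We know of no other treatment of this CLT for general $u$.

Our proof rests on one observation. If $u$ is linear, the perceptron is a system of independent spins. For a suitable slope, adding a linear term to any Hamiltonian has the same effect as adding $u(S_k)$, to first order in the deviation of the overlap from its limit. We can therefore exchange the $M$ terms one by one, as in Lindeberg's proof of the classical CLT. A single Taylor expansion, Lemma 3.2, then gives the concentration of the overlap, the centering constant and the Gaussian limit. We use no stochastic calculus, no cavity argument on the spins, no derivative of $u$ and no result from the theory of spin glasses.

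The variance printed in [12], Theorem 3.2, is incorrect, as we show in Section 3.3. We prove that theorem with the same centering and scaling, under weaker assumptions, and with the correct variance.

Several ingredients are borrowed. The SK path is Guerra's (see [8]), completed by an auxiliary Gaussian term in the manner of [1]. The path for one pattern, and the idea of expanding along it, are Talagrand's [10]. Lemma 2.2, Proposition 2.3 and the use of an exponential moment with a moving parameter are Latała's. For the SK model our only gain is that the differential equation disappears. The step that we have not found elsewhere is the replacement by linear terms, which makes Latała's idea work for the perceptron. Related ideas are the stepwise interpolation of [2], the interpolation of all the patterns at once toward an external field in [4], and the comparison of even activations with quadratic ones in [7].

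Section 2 sets up a differentiation formula common to both models and treats the SK model. Section 3 treats the perceptron. Throughout, $z,z_1,z_2,\dots$ are independent standard Gaussian variables, independent of the disorder, and $\iota^2=-1$. The letter $\kappa$ stands for constants that do not depend on $N$. Once a number $q$ has been fixed, we set
$$\bar R_{l,l'}=R_{l,l'}-q,\qquad f_\lambda=\exp(\lambda N\bar R_{1,2}^2).$$

**2. The Sherrington–Kirkpatrick case.** We state the two lemmas of this section in enough generality for use in Section 3.

2.1. *The interpolating path.* Let $X$ and $\hat X$ be independent centered Gaussian fields on $\Sigma_N$, and let
$$\Gamma(\sigma,\sigma')=\mathbf E[X(\sigma)X(\sigma')]-\mathbf E[\hat X(\sigma)\hat X(\sigma')],\qquad \Gamma_{l,l'}=\Gamma(\sigma^l,\sigma^{l'}).$$
Assume that $\Gamma(\sigma,\sigma)$ equals a constant $c>0$. Let $w$ be a positive continuous function such that $\log w$ is either bounded or affine. For $t\in[0,1]$, put
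$$X_t=\sqrt t\,X+\sqrt{1-t}\,\hat X,\qquad w_t(x)=\mathbf E\big[w\big(x+\sqrt{c(1-t)}\,z\big)\big].$$
For $t<1$ the function $w_t$ is smooth, and $\partial_tw_t+\frac c2w_t''=0$.

Fix a nonzero finite positive measure $\mu$ on $\Sigma_N$ and a number $s\in\iota\mathbb R$. For a function $f$ of $n\ge0$ replicas and nonnegative integers $d=(d_1,\dots,d_n)$, define
$$T_t(f,d)=\mathbf E\bigg[\mu\big(w_t(X_t)\big)^{s-n}\,\mu\Big(f\prod_{l\le n}w_t^{(d_l)}(X_t(\sigma^l))\Big)\bigg].$$
Adding a replica on which $f$ does not depend, with $d_{n+1}=0$, leaves this quantity unchanged. By dominated convergence, $T_t(f,d)$ is continuous on $[0,1)$, and on $[0,1]$ if $d=0$. Let $e_1,e_2,\dots$ be the coordinate vectors.

LEMMA 2.1. *For $0\le t<1$,*
$$\begin{aligned}\frac{d}{dt}T_t(f,d)={}&\sum_{l<l'\le n}T_t(f\Gamma_{l,l'},\,d+e_l+e_{l'})+(s-n)\sum_{l\le n}T_t(f\Gamma_{l,n+1},\,d+e_l+e_{n+1})\\&+\frac{(s-n)(s-n-1)}2\,T_t(f\Gamma_{n+1,n+2},\,d+e_{n+1}+e_{n+2}).\end{aligned}$$

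PROOF. If $G(t,x)$ is smooth, with derivatives of at most exponential growth, Gaussian integration by parts gives
$$\frac d{dt}\mathbf E[G(t,X_t)]=\mathbf E[\mathcal AG(t,X_t)],\qquad \mathcal A=\partial_t+\frac12\sum_{\sigma,\sigma'}\Gamma(\sigma,\sigma')\,\partial_{x(\sigma)}\partial_{x(\sigma')}.\tag{1}$$
The operator $\mathcal A$ annihilates every $w_t^{(j)}(x(\sigma))$, and hence also $\mu(w_t(x))$. When it acts on the integrand of $T_t$, only the terms involving two first derivatives of these functions remain. The two derivatives can fall on two factors of the product, on one factor and the power, or twice on the power. These cases give the three terms of the formula, which extends to $t=0$ by continuity. □

LEMMA 2.2. (i) *For any probability measure $\rho$ on $\Sigma_N$, any $\lambda\ge0$ and any $l\ne l'$,*
$$\rho(\bar R_{l,l'}^2f_\lambda)\le\rho(\bar R_{1,2}^2f_\lambda).$$

(ii) *Let $\rho_0$ be the Gibbs measure of $-H=\sum_ih_i\sigma_i$, where the $h_i$ are i.i.d. and $\mathbf E[\tanh^2h_i]=q$. Then $\mathbf E[\rho_0(f_\lambda)]\le(1-2\lambda)^{-1/2}$ for $0\le\lambda<1/2$.*

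PROOF. (i) The two overlaps have the same law, which settles the case $\lambda=0$. For $\lambda>0$, integrate the inequality $(y-x)e^x\le e^y-e^x$ with $x=\lambda N\bar R_{1,2}^2$ and $y=\lambda N\bar R_{l,l'}^2$.

(ii) Under $\mathbf E[\rho_0(\cdot)]$ the signs $\sigma_i^1\sigma_i^2$ are independent with mean $q$. Hoeffding's lemma gives $\mathbf E[\rho_0(\exp(x\sqrt N\bar R_{1,2}))]\le e^{x^2/2}$ for all real $x$. Take $x=\sqrt{2\lambda}\,z$ and average over $z$. □

2.2. *Fluctuations of the free energy.* Assume $0<\beta<1/2$. This contains the range of [12], whose condition (H) forces $\beta<1/22$. Let $q$ solve $q=\mathbf E[\tanh^2(\beta\sqrt q\,z+h)]$. Choose $w=\exp$, let $\mu$ have weights $\exp(h\sum_i\sigma_i)$, and set
$$X(\sigma)=\frac\beta{\sqrt N}\sum_{i<j}g_{i,j}\sigma_i\sigma_j+\beta\sqrt{\frac{Nq^2+1}2}\,z,\qquad \hat X(\sigma)=\beta\sqrt q\sum_{i\le N}z_i\sigma_i.$$
The term in $z$ has no effect on the Gibbs measure. It completes a square:
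$$\Gamma_{1,2}=\frac{N\beta^2}2(R_{1,2}^2+q^2)-N\beta^2qR_{1,2}=\frac{N\beta^2}2\bar R_{1,2}^2.$$
Let $Z(t)=\mu(w_t(X_t))$, and let $\rho_t$ have density $w_t(X_t)/Z(t)$ with respect to $\mu$. Since $w_t(x)=e^{x+c(1-t)/2}$, we have $T_t(f,d)=\mathbf E[Z(t)^s\rho_t(f)]$ for every $d$.

PROPOSITION 2.3. *For all $t\in[0,1]$, $\mathbf E[\rho_t(\bar R_{1,2}^2)]\le\kappa/N$.*

PROOF. Use Lemma 2.1 with $s=0$ and $n=2$, drop the negative terms, and apply Lemma 2.2(i):
$$\partial_t\mathbf E[\rho_t(f_\lambda)]\le\mathbf E[\rho_t((\Gamma_{1,2}+3\Gamma_{3,4})f_\lambda)]\le2\beta^2\,\partial_\lambda\mathbf E[\rho_t(f_\lambda)].$$
Fix $\lambda\in(2\beta^2,1/2)$. Then $\mathbf E[\rho_t(f_{\lambda-2\beta^2t})]$ is nonincreasing in $t$, so it is at most $(1-2\lambda)^{-1/2}$ by Lemma 2.2(ii). The claim follows from $x\le e^x$. □

THEOREM 2.4. *Let $p=\log2+\mathbf E[\log\cosh(\beta\sqrt q\,z+h)]+\beta^2(1-q)^2/4$. Then $Y_N=N^{-1/2}(\log Z_N-Np)$ converges in law to $\mathcal N(0,\nu^2-\beta^2q^2/2)$, where $\nu^2=\operatorname{Var}(\log\cosh(\beta\sqrt q\,z+h))$.*

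PROOF. Let $v\in\mathbb R$ and $s=\iota v/\sqrt N$. By Lemma 2.1 with $n=0$ and Proposition 2.3,
$$\big|\mathbf E[Z(1)^s]-\mathbf E[Z(0)^s]\big|\le\frac{|s(s-1)|}2\int_0^1\mathbf E[\rho_t(\Gamma_{1,2})]\,dt\le\frac\kappa{\sqrt N}.$$
At the two ends of the path,
$$\log Z(1)=\log Z_N+\beta\sqrt{\frac{Nq^2+1}2}\,z,\qquad \log Z(0)=\sum_{i\le N}\log\big(2\cosh(\beta\sqrt q\,z_i+h)\big)+\frac{N\beta^2(1-q)^2}4.$$
Multiply the estimate by $|e^{-sNp}|=1$ and apply the classical CLT to $\log Z(0)$. This gives $e^{-v^2\beta^2q^2/4}\,\mathbf E[e^{\iota vY_N}]\to e^{-v^2\nu^2/2}$. □

**3. The perceptron case.** We follow the same two steps, with the number of replaced terms in the role of time.

3.1. *Statement of the result.* Let $u$ be continuous, and let $M=\alpha N$ be an integer. Our only assumption is the first one of [12]:

(H1) $|u|\le D$ and $L\alpha e^{LD}\le1$, where $L$ is a large enough universal constant.

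Its assumption (H2), on six derivatives of $u$, is not needed. From now on $K$ denotes constants of the form $L'e^{L'D}$, where $L'$ is universal and does not depend on $L$.

For $0\le q<1$, define
$$U_q(x)=\log\mathbf E\big[e^{u(x+\sqrt{1-q}\,z)}\big],\qquad \xi=U_q(\sqrt q\,z),\qquad \psi=U_q'(\sqrt q\,z).$$
The replica symmetric equations, (18) in [12], read
$$q=\mathbf E[\tanh^2(\sqrt r\,z)],\qquad r=\alpha\,\mathbf E[\psi^2].\tag{2}$$

We need a bound on $\psi$. Differentiating the Gaussian kernel shows that $y=\sqrt{1-q}\,U_q'(x)$ is the mean of a law whose density with respect to $\mathcal N(0,1)$ is at most $e^{2D}$. Jensen's inequality under that law gives $e^{y^2}\le e^{2D}\mathbf E[e^{yz}]$, that is, $y^2\le4D$. Hence
$$\psi^2\le8D\qquad\text{if }q\le1/2.\tag{3}$$
Under (H1), the continuous map $q\mapsto\mathbf E[\tanh^2((\alpha\mathbf E[\psi^2])^{1/2}z)]$ thus sends $[0,1/2]$ into $[0,8D\alpha]\subset[0,1/2]$. So (2) has a solution in $[0,1]^2$. Every such solution has $q<1/2$, because $\mathbf E[\tanh^2z]\le\mathbf E[1-e^{-z^2}]=1-3^{-1/2}$. We fix one (Proposition 3.3 implies that it is unique) and put
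$$\Phi=\log2+\mathbf E[\log\cosh(\sqrt r\,z)]-\frac{r(1-q)}2+\alpha\,\mathbf E[\xi].$$
This is the constant $\Phi(M)$ of [12].

THEOREM 3.1. *Under* (H1), *$Y_N=N^{-1/2}(\log Z_{N,M}-N\Phi)$ converges in law to $\mathcal N(0,\tau^2)$, where*
$$\tau^2=\operatorname{Var}(\log\cosh(\sqrt r\,z))+\alpha\operatorname{Var}(\xi)-qr.\tag{4}$$
*More precisely, for every real $v$,*
$$\big|\mathbf E[e^{\iota vY_N}]-e^{-\tau^2v^2/2}\big|\le\frac\kappa{\sqrt N},$$
*where $\kappa$ depends only on $D$ and $v$.*

In particular, the estimate also holds when $u$ varies with $N$.

3.2. *Proof of the central limit theorem.* The linear substitute for $u$ is
$$\tilde u(x)=ax-\frac{a^2(1-q)}2,\qquad\text{where } a^2=\mathbf E[\psi^2]=\frac r\alpha\le8D.$$
Replacing $u$ by $\tilde u$, with the same $q$, turns $U_q(x)$ into $ax$, $\xi$ into $\tilde\xi=a\sqrt q\,z$, and $\psi$ into the constant $a$. Thus $\mathbf E[\psi^2]$ is the same for both functions.

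Let $\rho$ be a nonrandom probability measure on $\Sigma_N$, and let $S$ be one pattern. Write $\rho^w$ for the measure with density $w(S)/\rho(w(S))$ with respect to $\rho$.

LEMMA 3.2. *Let $\lambda\ge0$ and $s\in\iota[-1,1]$. Let $(w,b_w)$ be either $(e^u,\mathbf E[e^{s\xi}])$ or $(e^{\tilde u},\mathbf E[e^{s\tilde\xi}])$. Then*
$$\Big|\mathbf E[\rho^w(f_\lambda)]-\rho(f_\lambda)-a^2\rho\big((\bar R_{1,2}-2\bar R_{1,3}-2\bar R_{2,3}+3\bar R_{3,4})f_\lambda\big)\Big|\le K\rho(\bar R_{1,2}^2f_\lambda),\tag{5}$$
$$\Big|\mathbf E[\rho(w(S))^s]-b_w\Big(1+\frac{s(s-1)}2a^2\rho(\bar R_{1,2})\Big)\Big|\le K|s|\big(|s|^2+\rho(\bar R_{1,2}^2)\big).\tag{6}$$

PROOF. In Section 2.1 take $\mu=\rho$, $X=S$ and the constant field $\hat X=\sqrt q\,z$. Then $\Gamma_{l,l'}=\bar R_{l,l'}$ and $c=1-q\ge1/2$. Let $\varphi(t)=T_t(f,0)$, with $n=2$, $f=f_\lambda$, $s=0$ for (5), and with $n=0$, $f=1$ for (6). In each case the expectation to be estimated is $\varphi(1)$, and Taylor's formula gives
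$$|\varphi(1)-\varphi(0)-\varphi'(0)|\le\int_0^1(1-t)|\varphi''(t)|\,dt.\tag{7}$$

STEP 1: *The main terms.* The field $X_0$ does not depend on $\sigma$. So, if all $d_l\le1$,
$$T_0(F,d)=\rho(F)\,\mathbf E\big[e^{s\xi}\psi^{\sum_ld_l}\big],$$
with $(\tilde\xi,a)$ in place of $(\xi,\psi)$ in the linear case. By Lemma 2.1, the quantity subtracted in (5) is exactly $\varphi(0)+\varphi'(0)$. For (6) we find
$$\varphi(0)+\varphi'(0)=b_w+\frac{s(s-1)}2\,\mathbf E[e^{s\xi}\psi^2]\,\rho(\bar R_{1,2}).$$
The difference $\mathbf E[e^{s\xi}\psi^2]-a^2b_w=\mathbf E[(e^{s\xi}-1)(\psi^2-a^2)]$ vanishes in the linear case. In the other case its modulus is at most $K|s|$, by (3) and $|\xi|\le D$. The resulting error is bounded by the right side of (6), since $|s||\bar R_{1,2}|\le|s|^2+\bar R_{1,2}^2$.

STEP 2: *The remainder.* Apply Lemma 2.1 twice. It expresses $\varphi''(t)$ as a linear combination of a bounded number of terms $T_t(f\bar R_{i,j}\bar R_{l,l'},d)$ in at most six replicas, where $i\ne j$, $l\ne l'$, and the entries of $d$ are at most $2$ and add up to $4$. The coefficients are bounded by a universal constant, and by a universal constant times $|s|$ in the case of (6). Let
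$$J(t)=\max\ \mathbf E\bigg[\rho(w_t(X_t))^{-6}\prod_{l\le6}\big|w_t^{(d_l)}(X_t(\sigma^l))\big|\bigg],$$
the maximum being over all such $d$ and all $\sigma^1,\dots,\sigma^6$. Recall that $s$ is imaginary. By $2|xy|\le x^2+y^2$ and Lemma 2.2(i),
$$|T_t(f\bar R_{i,j}\bar R_{l,l'},d)|\le J(t)\,\rho(f|\bar R_{i,j}\bar R_{l,l'}|)\le J(t)\,\rho(f\bar R_{1,2}^2).$$
In view of (7), it remains to show that
$$\int_0^1(1-t)J(t)\,dt\le K.\tag{8}$$

STEP 3: *Proof of* (8). If $w=e^{\tilde u}$, then $w_t(x)$ is proportional to $e^{ax}$, and $\rho(e^{aX_t})\ge e^{a\rho(X_t)}$. The centered Gaussian variable $\sum_{l\le6}(X_t(\sigma^l)-\rho(X_t))$ has standard deviation at most $12$. Hence $J(t)\le a^4e^{72a^2}\le K$.

If $w=e^u$, then $e^{-D}\le w_t\le e^D$, and differentiating the Gaussian kernel gives $(1-t)(w_t')^2\le K$. Set $I_j(t)=\mathbf E[w_t^{(j)}(X_t(\sigma))^2]$, which does not depend on $\sigma$. Apply the arithmetic–geometric mean inequality $\prod|y_l|\le\sum\frac{d_l}4|y_l|^{4/d_l}$ to the factors with $d_l>0$. We obtain
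$$(1-t)J(t)\le K(1-t)\Big(\mathbf E[w_t'(X_t(\sigma))^4]+I_2(t)\Big)\le K\big(I_1(t)+(1-t)I_2(t)\big).$$
Formula (1) gives $I_j'=cI_{j+1}$. Therefore, for $t_0<1$,
$$c\int_0^{t_0}I_1(t)\,dt=I_0(t_0)-I_0(0),\qquad c^2\int_0^{t_0}(t_0-t)I_2(t)\,dt=I_0(t_0)-I_0(0)-ct_0I_1(0).$$
Both right sides are at most $e^{2D}$. Letting $t_0\uparrow1$ proves (8). □

For $0\le m\le M$, let $Z(m)$ and $\rho_m$ be the partition function and the Gibbs measure of
$$-H^{(m)}=\sum_{k\le m}u(S_k)+\sum_{m<k\le M}\tilde u(S_k).$$
Then $Z(M)=Z_{N,M}$. At the other end,
$$-H^{(0)}(\sigma)=\sum_{i\le N}h_i\sigma_i-\frac{Nr(1-q)}2,\qquad h_i=\frac a{\sqrt N}\sum_{k\le M}g_{i,k},\tag{9}$$
and the $h_i$ are independent $\mathcal N(0,r)$ variables.

For $m\ge1$, deleting the term $k=m$ from $H^{(m)}$ or from $H^{(m-1)}$ produces the same Hamiltonian. Its partition function $Z^-(m)$ and Gibbs measure $\rho_m^-$ are independent of $S_m$. We will apply Lemma 3.2 conditionally on the other patterns, with $\rho=\rho_m^-$ and $S=S_m$. The two choices of $w$ give $\rho^w=\rho_m$ and $\rho^w=\rho_{m-1}$.

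PROPOSITION 3.3. *Under* (H1), *we have $\mathbf E[\rho_m(f_{1/4})]\le2$ for $0\le m\le M$, and $\mathbf E[\rho_m^-(\bar R_{1,2}^2)]\le K/N$ for $1\le m\le M$.*

PROOF. For fixed $\rho$, $\sigma^1$ and $\sigma^2$, two applications of Jensen's inequality give
$$\mathbf E\big[e^{aS(\sigma^1)+aS(\sigma^2)}\rho(e^{aS})^{-2}\big]\ge\exp\big(-2\,\mathbf E[\log\rho(e^{aS})]\big)\ge e^{-a^2}.$$
So every function $F\ge0$ of two replicas satisfies
$$\mathbf E[\rho_m^-(F)]\le e^{a^2}\,\mathbf E[\rho_{m-1}(F)].\tag{10}$$
The quantity subtracted in (5) is the same for both choices of $w$. Taking the difference and using (10), we get a constant $K_1$ of the form $K$ such that, for all $\lambda\ge0$,
$$\mathbf E[\rho_m(f_\lambda)]\le\mathbf E\big[\rho_{m-1}\big((1+K_1\bar R_{1,2}^2)f_\lambda\big)\big]\le\mathbf E[\rho_{m-1}(f_{\lambda+K_1/N})].$$
Assumption (H1) ensures that $K_1\alpha\le1/8$. We iterate, and then apply Lemma 2.2(ii), whose hypothesis holds by (2) and (9):
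$$\mathbf E[\rho_m(f_{1/4})]\le\mathbf E[\rho_0(f_{3/8})]\le2.$$
Since $1+x\le e^x$, this gives $\mathbf E[\rho_m(\bar R_{1,2}^2)]\le4/N$. The second claim now follows from (10). □

PROOF OF THEOREM 3.1. We may assume $N\ge v^2$. Put
$$s=\frac{\iota v}{\sqrt N},\qquad b=\mathbf E[e^{s\xi}],\qquad \tilde b=\mathbf E[e^{s\tilde\xi}]=e^{-v^2a^2q/(2N)}.$$
We have $Z(m)=Z^-(m)\rho_m^-(e^{u(S_m)})$ and $Z(m-1)=Z^-(m)\rho_m^-(e^{\tilde u(S_m)})$. The numbers $b$, $\tilde b$ and $Z^-(m)^s$ have modulus at most $1$, and the factor multiplying $b_w$ in (6) does not depend on $w$. Hence, by (6) and Proposition 3.3,
$$\big|\tilde b\,\mathbf E[Z(m)^s]-b\,\mathbf E[Z(m-1)^s]\big|\le\frac{K|v|(1+v^2)}{N^{3/2}}.$$
Multiply the difference by $\tilde b^{\,m-1}b^{M-m}$ and sum over $m$. The sum telescopes, and $\tilde b^M=e^{-v^2qr/2}$, so
$$\big|e^{-v^2qr/2}\,\mathbf E[Z_{N,M}^s]-b^M\,\mathbf E[Z(0)^s]\big|\le\frac{K|v|(1+v^2)}{\sqrt N}.\tag{11}$$
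By (9), $b^M\mathbf E[Z(0)^s]=\mathbf E[e^{sW}]$ with
$$W=\sum_{i\le N}\log(2\cosh h_i)+\sum_{k\le M}\xi_k-\frac{Nr(1-q)}2,$$
where the $\xi_k$ are independent copies of $\xi$, independent of the $h_i$. The variable $W$ has mean $N\Phi$ and variance $N(\tau^2+qr)$. Its summands are independent, with third absolute moments bounded in terms of $D$. Expanding their characteristic functions to second order gives
$$\big|\mathbf E[e^{s(W-N\Phi)}]-e^{-v^2(\tau^2+qr)/2}\big|\le\frac\kappa{\sqrt N}.$$
Multiplying the difference in (11) by $e^{-sN\Phi}e^{v^2qr/2}$ completes the proof. □

3.3. *The limiting variance.* This section only compares (4) with the published value. Let $Q(\alpha)=\operatorname{Var}(\xi)$, where $q$ depends on $\alpha$ through (2). The variance stated in [12] is $\alpha^{-1}\int_0^\alpha Q(x)\,dx$. The factor $\alpha^{-1}$ comes from a slip in a Riemann sum, but deleting it does not repair the formula.

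PROPOSITION 3.4. *Let $u(x)=\log(1+\frac12\sin x)$ and $\gamma=1/(4e)$. As $\alpha\downarrow0$,*
$$\int_0^\alpha Q(x)\,dx\sim\frac{\gamma^2\alpha^2}2,\qquad \tau^2-\int_0^\alpha Q(x)\,dx\sim-\frac{\gamma^3(1-2\gamma)\alpha^3}3.$$

PROOF. Here $U_q(x)=\log(1+\frac12e^{-(1-q)/2}\sin x)$, so $U_0'(0)^2=\gamma$ and $U_0''(0)=-\gamma$. By the implicit function theorem, $q$ and $r$ are smooth functions of small $\alpha\ge0$. Both vanish at $0$, with derivative $\gamma$. Thus $Q(\alpha)\sim\gamma q\sim\gamma^2\alpha$, which gives the first claim.

Set $C_1=\operatorname{Cov}(\log\cosh(\sqrt r\,z),\tanh^2(\sqrt r\,z))$ and $C_2=\operatorname{Cov}(\xi,\psi^2)$. Gaussian integration by parts and the equation $\partial_qU_q+\frac12U_q''=-\frac12(U_q')^2$ give
$$\frac d{dr}\operatorname{Var}(\log\cosh(\sqrt r\,z))=\mathbf E[\tanh^2(\sqrt r\,z)]-C_1,\qquad \frac d{dq}\operatorname{Var}(\xi)=\mathbf E[\psi^2]-C_2.$$
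Differentiating (4) and using (2), we obtain
$$\frac{d\tau^2}{d\alpha}-Q(\alpha)=-C_1\frac{dr}{d\alpha}-\alpha C_2\frac{dq}{d\alpha}.$$
Taylor expansion at $0$ gives $C_1\sim r^2$ and $C_2\sim2qU_0'(0)^2U_0''(0)=-2\gamma^2q$. The right side is therefore equivalent to $-\gamma^3(1-2\gamma)\alpha^2$, and integration gives the second claim. □

This $u$ is bounded and has bounded derivatives of every order, so it satisfies both assumptions of [12] for small $\alpha$. For such $\alpha$, the variance $\tau^2$ differs from both $\alpha^{-1}\int_0^\alpha Q$ and $\int_0^\alpha Q$. The last value is the one implied by Proposition 3.4 of [12], which rests on the sketched estimates (29) and (30) there. That proposition therefore cannot hold in general.
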